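# A short proof of Poincaré duality for uniform K-homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel proved that on a spin^c manifold of bounded geometry, cap product with the fundamental class is an isomorphism from uniform K-theory to uniform K-homology. We give a short proof from the definitions, using elementary C\*-algebra K-theory and the classical Bott index theorem. The key step is a rotation of 2×2 matrices followed by an Eilenberg swindle over the repeated bisections of a box.

## 1. Introduction

Let $C_u(M)$ be the C\*-algebra of bounded uniformly continuous functions on a Riemannian manifold $M$, and put $K_u^p(M)=K_{-p}(C_u(M))$. Let $K^u_*(M)$ be Špakula's uniform K-homology [S1], with the conventions of [E].

We call $\xi\in K^u_m(M)$, where $m=\dim M$, an *orientation* if its ordinary index pairing with the Bott generator of each open set diffeomorphic to $\mathbb R^m$ is $\pm1$. All definitions are recalled in §2.

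**Theorem.** *Let $M$ be an $m$-dimensional Riemannian manifold without boundary, with bounded sectional curvature and positive injectivity radius. For every orientation $\xi\in K_m^u(M)$ and every $p$, the map*
$$-\cap\xi\colon K^p_u(M)\longrightarrow K^u_{m-p}(M)$$
*is an isomorphism. In particular, this holds when $M$ is a spin^c manifold of bounded geometry and $\xi=[M]$ is its uniform fundamental class.*

Here $[M]$ is the class of the Dirac operator [S1, Theorem 3.1]. It is an orientation by fact (F3) below.

### Previous work

For closed manifolds this duality is classical; see [K]. For spin^c manifolds of bounded geometry it is due to Engel [E]. I know of no other proof in that generality, and Lyko's recent work on uniform K-homology [L] refers to [E] for the result.

Engel first proves a uniform version of Kasparov's technical theorem. He uses it to construct an external product, from which he deduces homotopy invariance, and again to obtain excision for open subsets. He then runs a Mayer–Vietoris induction over a cover obtained from Attie's bounded geometry triangulation theorem. The argument also uses Špakula's uniform Voiculescu theorem [S2] and normalization to finite propagation.

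### What is new

The contribution of this paper is the proof, which uses none of the results in the preceding paragraph. Two arguments replace them.

1. We localize over **ideals of $C_u(M)$**. This algebra is central in the dual algebra, so the only Mayer–Vietoris sequence needed is the ordinary one for two ideals. We can reduce to families of congruent coordinate boxes, so no triangulation is needed.
2. We compute the group of such a family by an **explicit bisection swindle** (Lemma 4). This replaces the technical theorem, the external product and homotopy invariance.

The weaker curvature hypothesis and the arbitrary orientation come at no extra cost. The other results of [E], such as the external product for general metric spaces, are neither used nor reproved.

Several ideas are borrowed. Dual algebras are due to Paschke [P], and the direct limit over representations appears in [S1]. Lemma 2 is an observation from [E]. Repeated splitting into shrinking pieces goes back to Brown, Douglas and Fillmore [BDF]. The induction in §6 follows the textbook proof of ordinary Poincaré duality [H, §3.3]. We prove all of these steps in the form needed.

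### Standard facts used

Besides the Rauch and Bishop–Gromov comparison theorems, we use the following facts. None of them concerns uniform K-homology.

**(F1)** C\*-algebra K-theory is homotopy invariant, matrix stable, continuous under direct limits and Bott periodic, and it has six-term exact sequences. Its external product is natural, and the product with a fixed class commutes up to sign with boundary maps [HR, Chapter 4].

**(F2)** Closed ideals $I,I'$ of a C\*-algebra give a natural exact sequence [HRY]
$$\cdots\to K_j(I\cap I')\to K_j(I)\oplus K_j(I')\to K_j(I+I')\to K_{j-1}(I\cap I')\to\cdots.$$
Its connecting map is induced by $I+I'\to (I+I')/I'=I/(I\cap I')$, followed by the usual boundary map.

**(F3)** Let $U$ be an open subset of a spin^c manifold, diffeomorphic to $\mathbb R^m$. The ordinary index pairing of the Dirac operator with a generator of $K_m(C_0(U))\cong\mathbb Z$ is $\pm1$. This is the Bott index theorem; see [A] and [HR, Chapters 10–11].

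## 2. Uniform K-homology and the cap product

Throughout, $M$ is as in the Theorem and $A=C_u(M)$. Different components of $M$, if any, are at infinite distance.

A family of operators is *uniformly approximable* (u.a.) if for every $\varepsilon>0$ there is $k$ such that each member is within $\varepsilon$ of an operator of rank at most $k$. This property is preserved by adjoints, by multiplication with uniformly bounded operators, and by sums with a bounded number of terms. A family that lies within $\varepsilon$ of a u.a. family for every $\varepsilon>0$ is itself u.a.

Let $\mathrm{Lip}_{R,L}$ be the set of $L$-Lipschitz $f\in C_c(M)$ with $\|f\|_\infty\le1$ and $\operatorname{diam}\operatorname{supp}f\le R$.

A *representation* $H=(H,\rho)$ means a possibly degenerate representation of $C_0(M)$ on a separable Hilbert space. We extend $\rho$ to bounded Borel functions, which act by zero on the orthogonal complement of $\rho(C_0(M))H$. Put
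$$\begin{aligned}
D(H)&=\{T\in\mathcal B(H):\ \{[T,\rho(f)]: f\in \mathrm{Lip}_{R,L}\}\text{ is u.a. for all }R,L\},\\
C(H)&=\{T\in\mathcal B(H):\ \{T\rho(f),\ \rho(f)T: f\in \mathrm{Lip}_{R,L}\}\text{ is u.a. for all }R,L\}.
\end{aligned}$$
By the properties above, $D(H)$ is a C\*-algebra containing the commutant of $\rho$, and $C(H)$ is a closed ideal in it. Let $Q(H)=D(H)/C(H)$.

A *uniform Fredholm module* is a pair $(H,T)$, where $T\in D(H)$ maps to a self-adjoint unitary in $Q(H)$. It is *graded* if $H=H^+\oplus H^-$ is a sum of two representations and $T$ is odd. The groups $K_0^u(M)$ and $K_1^u(M)$ are generated by graded and by ungraded modules, respectively. The relations are unitary equivalence, norm-continuous homotopy of $T$, and additivity under direct sums.

The multigraded groups of [E] are identified with these two by formal Clifford periodicity, so we read all degrees modulo 2.

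A module is *degenerate* if $T$ is a self-adjoint unitary commuting with $\rho$. Its class is zero, because the sum of countably many copies of it is again a module.

### The limit over representations

An isometric intertwiner $v\colon H\to H'$ induces $\operatorname{Ad}v\colon Q(H)\to Q(H')$, $T\mapsto vTv^*$. The resulting map on K-theory does not depend on $v$. Indeed, two choices $v,v'$ are joined by the intertwiners $(v\cos\theta,\,v'\sin\theta)\colon H\to H'\oplus H'$, and $Q(H'\oplus H')=M_2(Q(H'))$.

Unitary equivalence classes of representations form a directed set under embeddability. We may therefore define
$$\mathbf K_*(Q)=\varinjlim_H K_*(Q(H)).$$
The same argument and notation apply to the algebras $D_X(H)$, $J_X(H)$ and $Q_I(H)$ introduced below.

**Lemma 1.** *There are isomorphisms $\mathbf K_{j+1}(Q)\cong K^u_j(M)$. They send a projection $p$ or a unitary $u$ in $M_n(Q(H))=Q(H^n)$, with lift $\tilde p$ or $\tilde u$, to*
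$$(H^n,\ 2\tilde p-1)\qquad\text{or}\qquad\left(H^n\oplus H^n,\begin{pmatrix}0&\tilde u^*\\ \tilde u&0\end{pmatrix}\right).$$

*Proof.* Two lifts are joined by a segment, and paths in $Q(H^n)$ lift to $D(H^n)$. Enlarging $H$ adds a degenerate module. So the maps are well defined homomorphisms. In the ungraded case the inverse is $(H,T)\mapsto[(1+T)/2]$.

For a graded module, let $F\colon H^+\to H^-$ be the lower left entry of $T$. Choose a representation $G$ and a unitary intertwiner $w\colon H^-\oplus G\to H^+\oplus G$. For example, $G=(H^+\oplus H^-)^{\oplus\infty}$ admits one. Send the module to
$$[w(F\oplus1)]\in K_1(Q(H^+\oplus G)).$$
This class does not depend on $w$, because the commutant of a representation is a von Neumann algebra and so has a connected unitary group. Its image in $\mathbf K_1(Q)$ is unchanged when a summand is added to $G$, so it does not depend on $G$ either.

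The assignment respects the defining relations. It is inverse to the stated map, since the module associated with $w(F\oplus 1)$ is the original one up to unitary equivalence, a degenerate summand and a perturbation in $C(H)$. ∎

**Lemma 2.** *The representation $\rho$ induces a unital homomorphism from $A$ to the centre of $Q(H)$.*

*Proof.* Clearly $1-\rho(1)\in C(H)$. Let $g$ be bounded and Lipschitz, and let $T\in D(H)$. The operators
$$\rho(f)[\rho(g),T]=[\rho(fg),T]-[\rho(f),T]\rho(g),\qquad f\in\mathrm{Lip}_{R,L},$$
form a u.a. family. Taking adjoints handles multiplication by $\rho(f)$ on the right. Hence $[\rho(g),T]\in C(H)$.

Bounded Lipschitz functions are dense in $A$, since a real $g\in A$ is the uniform limit of $x\mapsto\inf_y\,(g(y)+k\,d(x,y))$ as $k\to\infty$. ∎

Thus $\mu(f\otimes T)=\rho(f)T$ defines a \*-homomorphism $\mu\colon A\otimes Q(H)\to Q(H)$. Represent $\xi\in K_m^u(M)$ in some $K_{m+1}(Q(H))$. The *cap product* is
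$$x\cap\xi=\mu_*(x\times\xi),\qquad x\in K_*(A). \tag{1}$$
Engel defines it by this formula in one particular representation [E, §3.3]. Since $\mu$ commutes with the maps $\operatorname{Ad}v$, formula (1) gives his cap product.

Similarly, $f\otimes T\mapsto\rho(f)T$ defines a \*-homomorphism from $C_0(M)\otimes Q(H)$ to the Calkin algebra of $H$. For $U\subset M$ open and $\tau\in K_m(C_0(U))$, the ordinary *index pairing* $\langle\tau,\xi\rangle$ is the Fredholm index of the image of $\tau\times\xi$.

## 3. Charts and local algebras

By Rauch comparison there is $\delta\in(0,\frac12]$ such that every $\exp_x$ is a 2-bi-Lipschitz diffeomorphism from the $\delta$-ball in $T_xM$ onto $B(x,\delta)$. Put $r=\delta/(m+1)$ and $V=(-r,r)^m$.

Let $\Gamma\subset M$ be a maximal $r/2$-separated set. For $s\in\Gamma$, normal coordinates give a map $\varphi_s\colon\overline V\to B(s,\delta)$ with $\varphi_s(V)\supset B(s,r)$.

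By volume comparison, there are numbers $n(R)$ such that a set of diameter at most $R$ meets at most $n(R)$ of the balls $B(s,\delta)$. A greedy colouring therefore splits $\Gamma$ into finitely many $3\delta$-separated sets $\Gamma_1,\dots,\Gamma_N$. Choose $g_s\in\mathrm{Lip}_{4\delta,1/\delta}$ equal to 1 on $B(s,\delta)$ and to 0 outside $B(s,2\delta)$.

A *box* is a product of $m$ compact intervals, some of which may be points. An *open box* is a product of $m$ open intervals.

**Until the end of §5, fix a subset $S$ of one $\Gamma_j$.** Let $X\subset V$ be a box and $H$ a representation. For $s\in S$ and $h\in C(X)$, put
$$\chi_s=\rho(1_{\varphi_s(X)}),\qquad \chi_X=\sum_{s\in S}\chi_s,\qquad H_s=\chi_sH,\qquad \rho_s(h)=\rho(h\circ\varphi_s^{-1})|_{H_s}.$$
Here $h\circ\varphi_s^{-1}$ is extended by zero. Each $\rho_s$ is a unital representation of $C(X)$. Conversely, every family of separable unital representations $\rho_s$ arises in this way, from $\rho(f)=\bigoplus_s\rho_s(f\circ\varphi_s)$.

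Inside the C\*-algebra of bounded families $(T_s)\in\prod_s\mathcal B(H_s)$, define
$$\begin{aligned}
D_X(H)&=\{(T_s):\ \{[T_s,\rho_s(h)]: s\in S,\ h\text{ 1-Lipschitz on }X\}\text{ is u.a.}\},\\
J_X(H)&=\{(T_s):\ \{T_s:s\in S\}\text{ is u.a.}\}.
\end{aligned}$$
Then $J_X(H)$ is a closed ideal in the C\*-algebra $D_X(H)$. We regard these families as block diagonal operators on $H$.

**Lemma 3.** *This identification induces an isomorphism $D_X(H)/J_X(H)\cong\chi_XQ(H)\chi_X$.*

*Proof.* If $f\in\mathrm{Lip}_{R,L}$, then $f\circ\varphi_s$ is $2L$-Lipschitz, and it is nonzero for at most $n(R)$ indices $s$. Hence $D_X(H)\subset D(H)$ and $J_X(H)\subset C(H)$.

If $T=(T_s)$ lies in $C(H)$, then the operators $T_s=\rho(g_s)T$ form a u.a. family. So the induced map is injective.

For surjectivity, let $T=\chi_XT\chi_X\in D(H)$. Put $T_s=\chi_sT\chi_s$ and $T'=(T_s)$.

To check that $T'\in D_X(H)$, it suffices to consider real 1-Lipschitz functions $h$ that vanish somewhere on $X$. Extend $h\circ\varphi_s^{-1}$ to a 2-Lipschitz function on $M$ bounded by $2\delta$, and multiply by $g_s$. This gives $f\in\mathrm{Lip}_{4\delta,4}$ with
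$$[T_s,\rho_s(h)]=\chi_s[T,\rho(f)]\chi_s.$$
So $T'\in D_X(H)$.

Finally, the operators $\chi_s(T-T')=\chi_s[\rho(g_s),T]$ form a u.a. family. For $f\in\mathrm{Lip}_{R,L}$, the operator $\rho(f)(T-T')$ is a sum of at most $n(R)$ terms $\rho(f)\chi_s(T-T')$. The same holds for $T^*$. Therefore $T-T'\in C(H)$. ∎

## 4. The bisection swindle

**Lemma 4.** *For every box $X\subset V$ we have $\mathbf K_*(D_X)=0$.*

*Proof.* Fix $H$. We show that the canonical map $K_*(D_X(H))\to\mathbf K_*(D_X)$ is zero. In all estimates, $h$ ranges over the 1-Lipschitz functions on $X$.

**Step 1: infinite sums.** For a box $Y\subset X$, let $\pi_Y\colon X\to Y$ be the nearest point map. It acts coordinatewise and is 1-Lipschitz. Put $\rho^Y_s(h)=\rho_s(h\circ\pi_Y)$.

For $T\in D_X(H)$, the family $\{[T_s,\rho_s^Y(h)]\}_{s,h}$ is u.a. Since $h\circ\pi_Y$ is within $\operatorname{diam}Y$ of a constant,
$$\|[T_s,\rho^Y_s(h)]\|\le2\|T\|\operatorname{diam}Y. \tag{2}$$

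Call a countable family $\mathcal Y$ of boxes in $X$, with repetitions allowed, *null* if for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$. Let $H^{\mathcal Y}$ be the representation whose $s$-th block is $\bigoplus_{Y\in\mathcal Y}(H_s,\rho_s^Y)$. For a null family there is a \*-homomorphism
$$\Delta_{\mathcal Y}\colon D_X(H)\to D_X(H^{\mathcal Y}),\qquad (T_s)_s\mapsto\Big(\bigoplus_{Y\in\mathcal Y}T_s\Big)_s .$$
Indeed, by (2), all but finitely many $Y$ contribute commutators of norm less than $\varepsilon$, uniformly in $s$ and $h$. The remaining $Y$ contribute a u.a. family.

Write $[\mathcal Y]\colon K_*(D_X(H))\to\mathbf K_*(D_X)$ for the induced map. It does not depend on the indexing of $\mathcal Y$, and
$$[\mathcal Y\sqcup\mathcal Y']=[\mathcal Y]+[\mathcal Y'].$$
The one-member family $\{X\}$ gives the canonical map.

**Step 2: cutting.** Cut each member $Y$ of a null family $\mathcal Y$ by a hyperplane $x_i=c$, where $i$ and $c$ may depend on $Y$. This gives boxes
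$$Y^-=Y\cap\{x_i\le c\},\qquad Y^+=Y\cap\{x_i\ge c\},\qquad Z=Y^-\cap Y^+,$$
which form null families $\mathcal Y^-,\mathcal Y^+,\mathcal Z$. We claim that
$$[\mathcal Y]+[\mathcal Z]=[\mathcal Y^-]+[\mathcal Y^+]. \tag{3}$$

Fix $Y$ and $s$. On $X\cap\{x_i\le c\}$ we have $(\pi_{Y^-},\pi_{Y^+})=(\pi_Y,\pi_Z)$. On $X\cap\{x_i\ge c\}$ we have $(\pi_{Y^-},\pi_{Y^+})=(\pi_Z,\pi_Y)$. Put
$$P=\rho_s(1_{\{x_i\le c\}}),\qquad z=\rho_s^Z(h),\qquad a=\rho_s^{Y^-}(h)-z,\qquad b=\rho_s^{Y^+}(h)-z .$$
These operators commute, and
$$a=Pa,\qquad b=(1-P)b,\qquad \rho_s^Y(h)=z+a+b.$$

Let $e=\operatorname{diag}(1,0)$, and let $\sigma_\theta\in M_2(\mathbb C)$ be the rotation through $\theta\in[0,\pi/2]$. The unitary
$$W_\theta=P\otimes1+(1-P)\otimes\sigma_\theta$$
on $H_s\otimes\mathbb C^2$ satisfies
$$W_\theta\,\big(\rho^Y_s(h)\oplus\rho_s^Z(h)\big)\,W_\theta^*=z\otimes1+a\otimes e+b\otimes\sigma_\theta e\sigma_\theta^* . \tag{4}$$
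The commutators of the right side with $T_s\otimes1$ form a u.a. family in $(s,h)$. By (2), their norms are at most $10\|T\|\operatorname{diam}Y$.

Now take the direct sum of the $W_\theta$ over all $s$ and $Y$, and keep the same name. This is a norm-continuous path of unitaries, since $\|W_\theta-W_{\theta'}\|\le|\theta-\theta'|$. By the argument of Step 1,
$$T\longmapsto W_\theta^*\,(\Delta_{\mathcal Y}(T)\otimes1)\,W_\theta$$
is a homotopy of \*-homomorphisms $D_X(H)\to D_X(H^{\mathcal Y\sqcup\mathcal Z})$. It starts at $\Delta_{\mathcal Y\sqcup\mathcal Z}$.

At $\theta=\pi/2$, the right side of (4) is $\rho_s^{Y^-}(h)\oplus\rho_s^{Y^+}(h)$. So $W_{\pi/2}$ is a unitary intertwiner $H^{\mathcal Y\sqcup\mathcal Z}\to H^{\mathcal Y^-\sqcup\mathcal Y^+}$. It carries the end of the homotopy to $\Delta_{\mathcal Y^-\sqcup\mathcal Y^+}$. This proves (3).

**Step 3: the swindle.** We prove by induction on $k$ that $[\mathcal Y]=0$ for every null family $\mathcal Y$ of $k$-dimensional boxes.

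If $k=0$, the union $\mathcal Y^\infty$ of countably many copies of $\mathcal Y$ is still null. Then $[\mathcal Y]+[\mathcal Y^\infty]=[\mathcal Y^\infty]$, so $[\mathcal Y]=0$.

If $k>0$, bisect a longest side of each member of $\mathcal Y$. Do the same to both halves, and continue indefinitely. Let $\mathcal T$ be the family of all boxes that occur, including the original ones. It is null, because every $k$ successive bisections at least halve the longest side.

Every member of $\mathcal T$ is either an original box or one of the two halves of its parent. Thus
$$\mathcal T=\mathcal Y\sqcup\mathcal T^-\sqcup\mathcal T^+ .$$
The cutting faces form a null family $\mathcal Z$ of $(k-1)$-dimensional boxes. By (3) and induction,
$$[\mathcal Y]=[\mathcal T]-[\mathcal T^-]-[\mathcal T^+]=-[\mathcal Z]=0 .$$
Taking $\mathcal Y=\{X\}$ finishes the proof. ∎

## 5. Duality for a family of boxes

For a closed ideal $I\subset A$, let $Q_I(H)$ be the closed span of $\rho(I)Q(H)$. It is an ideal of $Q(H)$ by Lemma 2. Fix an orientation $\xi$. Formula (1) defines maps
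$$c_I\colon K_j(I)\to\mathbf K_{j+m+1}(Q_I),$$
which are natural under inclusions of ideals.

Call $I$ *good* if $c_I$ is an isomorphism in both degrees. By Lemma 1, the Theorem says that $A$ is good.

For an open box $O\subset V$, let $I(O,S)$ be the ideal of functions in $A$ that vanish outside $\bigcup_{s\in S}\varphi_s(O)$. The map $f\mapsto(f\circ\varphi_s)_s$ is an isomorphism
$$I(O,S)\cong C_0(O,\ell^\infty(S))=C_0(O)\otimes\ell^\infty(S). \tag{5}$$
Indeed, it is well defined by uniform continuity, and it is isometric. Its image contains $h\otimes a$ for all $h\in C_c^\infty(O)$ and $a\in\ell^\infty(S)$, since the corresponding function on $M$ has bounded gradient. These elements span a dense subspace.

**Lemma 5.** *The ideal $I=I(O,S)$ is good.*

*Proof.* **The source.** We have $K_0(\ell^\infty(S))=\ell^\infty(S,\mathbb Z)$ by pointwise rank, and $K_1(\ell^\infty(S))=0$. Let $\tau$ generate $K_m(C_0(O))$. By (5) and Bott periodicity, $K_{m+1}(I)=0$, and $\nu\mapsto\tau\times\nu$ is an isomorphism $\ell^\infty(S,\mathbb Z)\to K_m(I)$.

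**The target.** Let $X\subset O$ be a box. Consider the subalgebras $\prod_s\mathcal B(E_s)$ of $J_X(H)$, where $E_s\subset H_s$ are subspaces with $\sup_s\dim E_s<\infty$. They form a directed family, and their union is dense by the definition of uniform approximability. Each is a finite direct sum of algebras $M_k(\ell^\infty(S'))$ with $S'\subset S$.

Passing to the limit over $(E_s)$ and then over $H$, pointwise rank gives
$$\mathbf K_0(J_X)=\ell^\infty(S,\mathbb Z),\qquad \mathbf K_1(J_X)=0 .$$
By Lemma 4 and the six-term sequence, $\mathbf K_0(D_X/J_X)=0$, and the boundary map is an isomorphism
$$\mathbf K_1(D_X/J_X)\to\ell^\infty(S,\mathbb Z),\qquad [(T_s)]\mapsto(\operatorname{index}T_s)_s .$$
These isomorphisms are compatible with enlarging $X$.

Next, $Q_I(H)$ is the closure of the directed union of the algebras $\chi_XQ(H)\chi_X$ over boxes $X\subset O$. For one inclusion, note that $\chi_X=\rho(f)\chi_X$ for a suitable $f\in I$. For the other, suppose that $f\in I$ is supported in $X$ under (5). Then centrality gives $\rho(f)q=\chi_X\rho(f)q\chi_X$ for all $q\in Q(H)$, and such functions are dense in $I$ as $X$ varies.

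Lemma 3 and continuity now give $\mathbf K_0(Q_I)=0$ and an isomorphism
$$\operatorname{ind}\colon\mathbf K_1(Q_I)\to\ell^\infty(S,\mathbb Z).$$

**The map.** Multiplication by $\rho(g_s)$ picks out the $s$-th block of an element of $D_X(H)$. It therefore defines a \*-homomorphism $\mathrm{ev}_s$ from $Q_I(H)$ to the Calkin algebra of $H$. The $s$-th coordinate of $\operatorname{ind}$ is $(\mathrm{ev}_s)_*$ followed by the Fredholm index.

We have $\mathrm{ev}_s\,\mu(f\otimes T)=\rho(g_sf)T$. The map $f\mapsto g_sf$ is the restriction homomorphism $I\to C_0(\varphi_s(O))$. It sends $\tau\times\nu$ to $\nu_s\tau_s$, where $\tau_s$ generates $K_m(C_0(\varphi_s(O)))$. Hence
$$\big(\operatorname{ind}c_I(\tau\times\nu)\big)_s=\nu_s\,\langle\tau_s,\xi\rangle .$$
Since $\xi$ is an orientation, $c_I$ is multiplication by a fixed sequence of signs on $\ell^\infty(S,\mathbb Z)$. So it is bijective. ∎

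## 6. Proof of the Theorem

Good ideals have two permanence properties.

**(a) If $I$, $I'$ and $I\cap I'$ are good, then so is $I+I'$.**

We have $Q_{I+I'}=Q_I+Q_{I'}$. The intersection of two closed ideals is their closed product, so Lemma 2 gives $Q_{I\cap I'}=Q_I\cap Q_{I'}$.

Apply (F2) to $I,I'$ and to $Q_I(H),Q_{I'}(H)$, and pass to the limit over $H$, which preserves exactness. The maps $c$ are an external product with a fixed class followed by a \*-homomorphism. By (F1) they commute with the two sequences up to sign. The five lemma proves (a).

**(b) The closure of a directed union of good ideals is good.**

If $I=\overline{\bigcup I_\alpha}$, then $Q_I(H)=\overline{\bigcup Q_{I_\alpha}(H)}$. So (b) follows from continuity of K-theory.

Together these give:

**(c) If a family of good ideals is closed under pairwise intersections, then the closed sum of any subfamily is good.**

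For finite sums, use (a) and induction on the number of terms, noting that
$$(I_1+\dots+I_{k-1})\cap I_k=(I_1\cap I_k)+\dots+(I_{k-1}\cap I_k).$$
For arbitrary sums, apply (b).

Now put $A_j=I(V,\Gamma_j)$. By (5), $A_j\cong C_0(V\times\beta\Gamma_j)$, where $\beta\Gamma_j$ is the Stone–Čech compactification. For $S\subset\Gamma_j$, the ideal $I(O,S)$ corresponds to the open set $O\times\overline S$.

These sets, together with the empty set, form a base of the topology that is closed under pairwise intersections. By Lemma 5 and (c), every closed ideal of $A_j$ is good.

The closed ideals of $A$ that lie in at least one $A_j$ thus form a family of good ideals closed under intersections. By (c), $A_1+\dots+A_N$ is good.

Finally, $A_j$ contains the function
$$f_j(x)=\min\Big\{1,\ d\Big(x,\ M\setminus\bigcup_{s\in\Gamma_j}\varphi_s(V)\Big)\Big\}.$$
Every point of $M$ is within $r/2$ of some $s\in\Gamma$, and $\varphi_s(V)\supset B(s,r)$. So $f_1+\dots+f_N\ge r/2$, and this sum is invertible in $A$. Hence $A_1+\dots+A_N=A$, and $A$ is good. ∎
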